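# Nonlinear Dimension Reduction and Optimal Sample Sizes in Functional ANOVA Models With Unknown Links and Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression functions $g(h_1,\dots,h_K)$ of $d$ variables, where $g$ is an unknown Lipschitz link and each $h_k$ is an unknown functional ANOVA model of order $r$. From noisy gradients at random design points we compute, in polynomial time, a linear space in which the $h_k$ can be sought with an additional error of at most $\varepsilon$. Its dimension is polynomial in $K/\varepsilon$ and free of $d$. No nondegeneracy condition is needed, and the model may be misspecified. As a consequence, at a fixed noise level a polynomial-time estimator is consistent exactly when any estimator is, namely when $n/d^r\to\infty$. In contrast, statistical query algorithms without derivatives, and linear estimators with them, have complexity $d^{\Omega(1/\varepsilon^2)}$. Our final fit costs $\exp\{\mathrm{poly}(1/\varepsilon)\}$ operations, independently of $d$. A cost of this form is necessary if learning parity with noise is subexponentially hard.

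## 1. Introduction

A simulator with an adjoint solver returns a gradient along with each output. Electronic structure codes report forces along with energies, and factor demands measure the gradient of a cost function [10]. One hopes that such data make nonparametric estimation feasible when there are many covariates. Dai and Chien [6] and Dai [5] pursue this goal for functional ANOVA models, through convergence rates with the dimension $d$ held fixed.

When $d$ is large, the saving in observations is limited. A gradient has only $d$ entries, so an unrestricted $t$-way interaction model still requires on the order of $d^{t-1}$ gradients. We show that the saving in computation can be much greater. Derivative data make a broad class of models with interactions of all orders tractable at the optimal sample size.

Suppose that we observe $n$ independent copies of $(X,Y,Z)$, where $X\in[0,1]^d$ and
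$$Y=f_0(X)+\zeta_0,\qquad Z=\nabla f_0(X)+\zeta. \tag{1.1}$$
Write $|\cdot|$ for the Euclidean norm of a vector or array. Write $\|\cdot\|_\alpha$ for the Lebesgue $L_\alpha$ norm, with $\|\cdot\|=\|\cdot\|_2$. We assume that $f_0$ is weakly differentiable and scaled so that
$$\|f_0\|_4\le1,\qquad \|\nabla f_0\|_4\le1. \tag{1.2}$$
Fix an integer $K\ge2$. The design density $p$ may be unknown and satisfies $1/K\le p\le K$. Given $X$, the errors are centered, the covariance matrix $\Sigma(X)$ of $\zeta$ is known, and for a given $\sigma\in[0,1]$,
$$\mathbb E(\zeta_0^2\mid X)\le1,\qquad \mathbb E(\langle v,\zeta\rangle^4\mid X)\le3\sigma^4|v|^4\quad(v\in\mathbb R^d). \tag{1.3}$$

A function has *order at most $r$* if it is a sum of functions of at most $r$ coordinates each. Let $\mathcal A_r$ be the set of such functions $h$ with $\int h=0$ and $\|\nabla h\|\le1$. Our model is
$$\mathcal G(r,K)=\{g(h_1,\dots,h_K):\ h_k\in\mathcal A_r,\ g\text{ is }K\text{-Lipschitz}\}.$$
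Let $\mathcal F(r,K)$ consist of its members that satisfy (1.2). Up to scaling, the model contains multi-index models, additive and interaction models with unknown link, and deep networks with $K$ ANOVA features in their first layer. Compositional models are known to have good rates [11, 18], but the estimators in those results solve nonconvex problems over all the unknown functions.

### 1.1. Dimension reduction

Put
$$n_0=\min\{d^r,\ d^{r-1}(1+\sigma^2d)\log(2d)\}.$$
Our main result uses $n_0\,\mathrm{poly}(K/\varepsilon)$ gradients to construct $\mathrm{poly}(K/\varepsilon)$ functions $\phi=(\phi_1,\dots,\phi_N)$ of order at most $r$. For any $h\in\mathcal A_r^K$, with high probability,
$$\inf_{A}\int L(f_0,A\phi)\le\int L(f_0,h)+\varepsilon \tag{1.4}$$
for all $K$-Lipschitz losses $L$ with values in $[0,1]$. Here $A$ ranges over $K\times N$ matrices. For fixed $r$, the construction takes time polynomial in $d$, $K$ and $1/\varepsilon$.

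For linear features, the usual tool is the matrix $\int\nabla f_0\nabla f_0^\top$, whose leading eigenvectors span the active subspace [4, 17]. This matrix can miss nonlinear features entirely. For example, pair the coordinates in an unknown way, and let $h$ be the sum over the pairs of $2\cos(\pi x_i)\cos(\pi x_j)/(\pi\sqrt d)$. If $f_0=g(h)$, every eigenvalue is at most $K^2/d$, whatever the link.

### 1.2. Estimation

After (1.4), the fitting problem no longer depends on $d$. We obtain an oracle inequality over $\mathcal G(r,K)$ whose remainder is a power of $n_0/n$. Its leading constant is one under the uniform design. For fixed $r$, $K$ and $\sigma>0$,
$$n/d^r\to\infty \tag{1.5}$$
is necessary for consistency and sufficient for consistency in polynomial time.

The closest earlier theorem is that of Diakonikolas, Kane, Kontonis, Tzamos and Zarifis [8]. They learn multi-index models under misspecification and Gaussian inputs in time $\mathrm{poly}(d)\exp\{\mathrm{poly}(K/\varepsilon)\}$, using gradients obtained from chosen queries. Their features are linear. Bigoni, Marzouk, Prieur and Zahm [1] proposed learning nonlinear features from gradients. Nouy and Pasco [15] identify two obstacles to that approach: the objective is nonconvex, and its error bound involves Poincaré constants of level sets, which can be infinite. The quadratic surrogates of [15, 16] address the optimization but leave these constants uncontrolled. Our bound avoids both obstacles. Results on hierarchical polynomials [9, 20, 23] use only function values, but they impose nondegeneracy on the link and structure on the features. To our knowledge, (1.4) is the first polynomial-time guarantee for general nonlinear features of this kind under a random design.

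Several ingredients of our proof are borrowed. Averaging out directions of small influence appears in [8]. Controlling Gaussian approximation by tensor contractions is the Malliavin–Stein method [14]. Splitting polynomials into nearly Gaussian parts and products of lower degree underlies the regularity lemmas of [7, 12]. The new step is to show that the matrices (2.1) below, which involve only first derivatives, identify all the parts that matter.

Section 2 gives the construction and (1.4). Section 3 treats estimation and (1.5), and Section 4 gives computational lower bounds. The main theorem is proved in Section 5. The remaining proofs are in the Appendix.

## 2. Dimension reduction with derivatives

We count real arithmetic operations. Evaluating an elementary function or drawing a random number has unit cost, and diagonalizing an $m\times m$ matrix costs $O(m^3)$.

Let $a$ be a sufficiently large constant depending only on $r$. For $0<\varepsilon<1/2$, set
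$$q=\lceil(aK/\varepsilon)^3\rceil,\qquad B_r=q^{r+1},\qquad B_{j-1}=B_j^{a^2},\qquad \eta_j=B_j^{-a}.$$
All of $B_0,\dots,B_r$ and $1/\eta_0,\dots,1/\eta_r$ are polynomial in $K/\varepsilon$. For $1\le\nu\le q$, let
$$e_\nu(t)=\sqrt2\cos(\pi\nu t),\qquad s_\nu(t)=-\sqrt2\sin(\pi\nu t)/(\pi\nu).$$
Note that $\sum_\nu s_\nu^2\le1$.

**Step 1: colors.** Assign each coordinate one of $q$ colors, independently and uniformly. Let $G_\ell$ be the set of coordinates with color $\ell$, and put
$$\xi_\ell(x)=(e_\nu(x_i))_{i\in G_\ell,\,\nu\le q}\in H_\ell:=\mathbb R^{G_\ell\times\{1,\dots,q\}},\qquad \Xi_\ell=\xi_\ell\xi_\ell^\top-I.$$
For a set $C$ of colors, $H_C$, $\xi_C$ and $\Xi_C$ denote the tensor products over $\ell\in C$.

A *block* is a nonempty set of at most $r$ colors. An *atom* on a block $C$ is a function $W=\langle w,\xi_C\rangle$ with $|w|\le1$. Since $\|W\|=|w|$, we identify $W$ with $w$. For $D\subset C$, the *$D$-flattening* of $w$ is $w$ viewed as a matrix from $H_{C\setminus D}$ to $H_D$. A product of atoms is *admissible* if their blocks are disjoint and contain at most $r$ colors in all.

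**Step 2: matrices.** For a block $C$, let $\ell=\min C$ and $\psi=(s_\nu(x_i)\,\partial_if_0)_{i\in G_\ell,\,\nu\le q}$. Define
$$M_C=\int \psi\psi^\top\otimes\Xi_{C\setminus\ell}\;p(x)\,dx. \tag{2.1}$$
To estimate this matrix, draw $Z'\sim N(0,\Sigma(X))$ for each observation. Form $y=(s_\nu(X_i)Z_i)$ and $y'=(s_\nu(X_i)Z'_i)$ in $H_\ell$. Replace either vector by zero if its squared norm exceeds $\eta_0^{-6}(1+\sigma^2d)$. Let $\widehat M_C$ be the sample mean of $(yy^\top-y'y'^\top)\otimes\Xi_{C\setminus\ell}(X)$.

**Step 3: features.** For $j=r,\dots,1$, the *features* on a block $C$ of size $j$ are:

- the vectors of an orthonormal eigenbasis of $\widehat M_C$ whose eigenvalues exceed $\eta_j$ in absolute value;
- for each feature on a block $C'\supsetneq C$, the left singular vectors of its $C$-flattening whose singular values exceed $\eta_j$.

Call a coordinate $i\in G_\ell$ *active* if the diagonal entry of $\widehat M_{\{\ell\}}$ at $(i,1)$ exceeds $\eta_0$, or if the entries of some feature that involve coordinate $i$ have Euclidean norm greater than $\eta_0$.

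**Step 4: products.** Take the features together with the atoms $e_\nu(x_i)$ for active $i$. Let $\phi_1,\dots,\phi_N$ be all their admissible products, including the constant $1$. Each has unit norm and order at most $r$.

If any list grows longer than the number $\Lambda$ below, the procedure stops and returns only the constant.

**Theorem 2.1.** *For every $r$ there is a constant $C_r$ with the following property. Let $\Lambda=(K/\varepsilon)^{C_r}$, assume the conditions of Section 1, and let $n\ge\Lambda n_0$. Then Steps 1–4 use at most $\Lambda nd^{2r+1}$ operations, and $N\le\Lambda$.*

*For each $h\in\mathcal A_r^K$, the following holds with probability at least $1-\varepsilon$. For every $K$-Lipschitz $L:\mathbb R^{1+K}\to[0,1]$, there is a $K\times N$ matrix $A$ with entries in $[-\Lambda,\Lambda]$ such that*
$$\int L(f_0,A\phi)\le\int L(f_0,h)+\varepsilon.$$

Three points deserve comment. First, $f_0$ is any function satisfying (1.2). The same $\phi$ serves every link and every loss.

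Second, the centering in $\Xi_\ell$ is essential. Without it, the matrix in (2.1) for $|C|=2$ can have on the order of $d$ large eigenvalues, even when $f_0(x)=x_1$. With it, the Frobenius norm is bounded independently of $d$.

Third, independent covariates with known marginal densities bounded away from zero and infinity are also covered. Applying the marginal distribution functions makes the design uniform and preserves interaction orders. It changes the bounds on gradients and errors only by factors free of $d$.

## 3. Minimax sample sizes with random designs

We begin with a lower bound that places no restriction on computation.

**Theorem 3.1.** *Let $d\ge r$, let the design be uniform, and let the $d+1$ errors be independent $N(0,\sigma^2)$ variables. There is $c_r>0$ such that*
$$\inf_{\tilde f}\sup_{f_0\in\mathcal F(r,K)}\mathbb P\left\{\|\tilde f-f_0\|^2\ge c_r\min(1,\sigma^2d^r/n)\right\}\ge\frac1{20}.$$
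*If $n\le c_rd^{r-1}$, the minimum can be replaced by $1$, even when $\sigma=0$.*

The proof is in Section A.2. For the upper bound, we compute $\phi$ from one part of the sample. We then fit $g(A\phi)$ to the other part by least squares over a finite grid.

**Theorem 3.2.** *Assume the conditions of Section 1. Let $\Lambda=(K/\varepsilon)^{C_r}$, with $C_r$ sufficiently large, and let $\kappa=(\sup p/\inf p)^{1/2}$. If $n\ge\Lambda n_0+\Lambda^K$, there is an estimator $\widehat f=\widehat g(\widehat A\phi)$, computed in $\Lambda nd^{2r+1}+\exp(\Lambda^K)$ operations, such that*
$$\mathbb P\Big\{\|\widehat f-f_0\|\le\kappa\inf_{F\in\mathcal G(r,K)}\|F-f_0\|+\varepsilon\Big\}\ge1-\varepsilon.$$

The proof is in Section A.3. Letting $\varepsilon\to0$ slowly enough that the sample size condition holds and $\exp(\Lambda^K)\le n$ gives the following consequence of the two theorems.

**Corollary 3.3.** *Fix $r$, $K$ and $\sigma>0$ in the setting of Theorem 3.1, and let $d$ depend on $n$. Estimators that are uniformly consistent over $\mathcal F(r,K)$ exist if and only if $n/d^r\to\infty$. In that case, one of them runs in polynomial time.*

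We add two remarks. First, (1.5) is already necessary for an ordinary ANOVA model of order $r$. An unknown link therefore does not change the threshold, although it creates interactions of every order. Second, at a sufficiently small fixed accuracy, $n_0$ is optimal up to one factor of $\log d$ for every $\sigma\in[0,1]$. With exact gradients, the exponent of $d$ falls from $r$ to $r-1$.

## 4. Computational limits

In this section the design is uniform and the errors are independent standard normal variables.

A statistical query algorithm for function values adaptively chooses functions $\varphi(X,Y)$ with values in $[-1,1]$. It receives each expectation up to an error $\tau$. The next result follows from the standard orthogonality argument [2], applied to periodic links as in [19].

**Theorem 4.1.** *Let $1\le t\le d$ and $\varepsilon<1/(4\pi\sqrt t)$.*

*(a) Suppose that a statistical query algorithm for function values makes $Q$ queries and achieves $\|\tilde f-f_0\|\le\varepsilon$ with probability at least $1/2$ for all $f_0\in\mathcal F(1,K)$. Then $Q/\tau^2\ge\frac12\binom dt-1$.*

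*(b) Suppose that, given the design, $\tilde f$ is linear in the function and derivative responses. If $\mathbb E\|\tilde f-f_0\|^2\le\varepsilon^2$ for all $f_0\in\mathcal F(1,K)$, then $n(d+1)\ge\frac12\binom dt$.*

Truncating the cosine series estimates every function satisfying (1.2) at cost $d^{O(1/\varepsilon^2)}$. Without derivatives, then, statistical query algorithms cannot use the compositional structure to improve the order of this exponent. Part (b) applies to the regularized estimator of [6] with fixed tuning parameters.

We next show that the exponential term in Theorem 3.2 cannot be made polynomial. In *learning parity with noise* (LPN), one must recover $s\in\{0,1\}^d$ from pairs $(b,(-1)^{\langle s,b\rangle})$. Here $b$ is uniform on $\{0,1\}^d$, and each label is flipped independently with probability $1/4$. The fastest known algorithms take time $2^{O(d/\log d)}$ [3].

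**Theorem 4.2.** *Suppose that, for some $\gamma\in(0,1)$, no algorithm solves LPN with probability at least $1/3$ in time $2^{d^\gamma}$ for all large $d$. Then no estimator based on (1.1), computed and evaluated in time $\mathrm{poly}(d)\exp(\varepsilon^{-\gamma/4})$, achieves error $\varepsilon$ with probability at least $1/2$ for all $d$, $\varepsilon$ and $f_0\in\mathcal F(1,2)$.*

Both theorems are proved in Section A.4.

## 5. Proofs for Section 2: dimension reduction

Write $f=f_0$. Constants $c$ depend only on $r$, and in particular not on $a$. We write $x\lesssim y$ for $x\le q^cy$. Note that $K\le q$.

### Preliminaries for the proof

**Lemma 5.1.** *For every coloring, the following statements hold.*

*(i) For $\alpha\ge2$, we have $\|\langle w,\xi_C\rangle\|_\alpha\le(c\alpha q)^{|C|/2}|w|$. The same holds for a vector of such forms, with $|w|$ the norm of all their coefficients.*

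*(ii) For disjoint sets of colors $D,D'$ and any array $T$, we have $\|\langle T,\Xi_D\otimes\xi_{D'}\rangle\|\le(2q)^{|D|/2}|T|$.*

*(iii) For every block $C$, we have $|M_C|\lesssim1$.*

*Proof.* (i) For one color, the form is a sum of independent centered terms bounded by $\sqrt{2q}\,|w_i|$, where $w_i$ collects the entries at coordinate $i$. Hoeffding's inequality gives the bound. Now apply it conditionally, one color at a time, together with $\|(\sum_mP_m^2)^{1/2}\|_\alpha^2\le\sum_m\|P_m\|_\alpha^2$.

(ii) For a matrix $T$, the terms of $\langle T,\Xi_\ell\rangle$ that involve different sets of coordinates are orthogonal. The pair $i<i'$ contributes $|T_{ii'}+T_{i'i}^\top|^2$ to the squared norm. The single coordinate $i$ contributes at most $2q|T_{ii}|^2$. Thus the second moment operator of $\Xi_\ell$ has norm at most $2q$, while that of $\xi_\ell$ is the identity. These operators tensorize over distinct colors.

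(iii) By duality, (ii) gives $|\int\varphi\,\Xi_D|^2\le(2q)^{|D|}\|\varphi\|^2$. Sum this over the entries $\varphi$ of $p\psi\psi^\top$, and use $|\psi|\le|\nabla f|$ and (1.2). ∎

**Lemma 5.2.** *If $n\ge\Lambda n_0$, then with probability at least $1-\varepsilon/2$,*
$$\|\widehat M_C-M_C\|_{\rm op}\le\eta_0/2\quad\text{for all blocks }C. \tag{5.1}$$

This lemma is proved in Section A.1. From now on we assume (5.1).

By Weyl's inequality and Lemma 5.1(iii), each $\widehat M_C$ has $\lesssim\eta_j^{-2}$ eigenvalues exceeding $\eta_j$ in absolute value. A flattening of a unit tensor has at most $\eta_j^{-2}$ singular values exceeding $\eta_j$. Hence the number $N_j$ of features on blocks of size at least $j$ satisfies $N_j\lesssim(1+N_{j+1})\eta_j^{-2}$. Similarly, there are $\lesssim(1+N_1)\eta_0^{-2}$ active coordinates. All lists therefore have length at most $\Lambda$ when $C_r$ is large.

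The matrices have order at most $(qd)^r$, and $n\ge d^{r-1}$. This gives the stated operation count.

### Outline of the proof

We write $h$ as a polynomial in atoms and remove the unknown atoms in decreasing order of block size. Consider a unit tensor that is nearly orthogonal to the features and to all products of smaller tensors. Its atom behaves like a Gaussian variable independent of $f$, so it can be replaced by external noise at little cost.

Once no such tensor is correlated with an unknown atom, that atom is close to a short combination of features and products of smaller atoms. Fixing a favorable value of the noise completes one level. After $r$ levels, only features and single coordinates remain.

### Details of the proof

Let $u\in H_C$ be a unit tensor, let $U=\langle u,\xi_C\rangle$, and put $\ell=\min C$. Let $u[x]\in H_\ell$ be the contraction of $u$ with $\xi_{C\setminus\ell}(x)$. Define the first-order differential operator
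$$\Gamma_uF=\sum_{i\in G_\ell}\sum_{\nu\le q}u[x]_{i\nu}\,s_\nu(x_i)\,\partial_iF.$$
The vector $u[x]$ does not depend on the coordinates in $G_\ell$. Also, $s_\nu'=-e_\nu$ and $s_\nu(0)=s_\nu(1)=0$. Integration by parts therefore gives
$$\int UF=\int\Gamma_uF. \tag{5.2}$$

For $|C|\ge2$, let $\mathcal E_C$ be the set of products $w\otimes w'$ of unit tensors, over all splits of $C$ into two nonempty parts. For $|C|=1$, let $\mathcal E_C$ be the standard basis of $H_C$.

**Lemma 5.3.** *Suppose that $|\langle u,z\rangle|\le\eta$ for all $z\in\mathcal E_C$. Then*
$$\|\Gamma_uf\|^2\lesssim|\langle u,M_Cu\rangle|+\eta. \tag{5.3}$$
*Moreover, for every atom $W=\langle w,\xi_{C'}\rangle$,*
$$\big\|\Gamma_uW-\mathbf 1\{C\subseteq C'\}\langle w\cdot u,\xi_{C'\setminus C}\rangle\big\|\lesssim\eta, \tag{5.4}$$
*where $w\cdot u$ denotes contraction over the colors in $C$.*

*Proof.* The assumption implies that each flattening of $u$ along a nonempty proper subset of $C$ has operator norm at most $\eta$. It also implies that the part $u_i$ of $u$ at a coordinate $i\in G_\ell$ satisfies $|u_i|\le\sqrt q\,\eta$.

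We have $\Gamma_uf=\langle u,\psi\otimes\xi_{C\setminus\ell}\rangle$. Substituting $\xi\xi^\top=\Xi+I$ for each color in $C\setminus\ell$ gives
$$K^{-1}\|\Gamma_uf\|^2\le\int(\Gamma_uf)^2p=\sum_{\ell\in D\subseteq C}\langle u,(M_D\otimes I)u\rangle.$$
For $D\ne C$, let $u_{(D)}$ be the $D$-flattening. The corresponding term is $\operatorname{tr}(M_Du_{(D)}u_{(D)}^\top)$, whose absolute value is at most $|M_D|\,\|u_{(D)}\|_{\rm op}|u|\lesssim\eta$. This proves (5.3).

If $\ell\notin C'$, both terms in (5.4) vanish. Otherwise, let $w[x]$ be the contraction of $w$ with $\xi_{C'\setminus\ell}$. Then
$$\Gamma_uW=\langle u[x],w[x]\rangle+\sum_{i\in G_\ell}u[x]_i^\top R(x_i)\,w[x]_i,\qquad R_{\nu\nu'}=s_\nu e_{\nu'}'-\delta_{\nu\nu'}.$$
The matrix $R$ has integral zero and satisfies $|R|\lesssim1$. Given the coordinates outside $G_\ell$, the summands are independent and centered. By Lemma 5.1(i), the squared norm of their sum is $\lesssim\sum_i|u_i|^2|w_i|^2\lesssim\eta^2$.

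In the first term, substitute $\xi\xi^\top=\Xi+I$ for each shared color other than $\ell$. This yields
$$\langle u[x],w[x]\rangle=\sum_{\ell\in D\subseteq C\cap C'}\big\langle T_D,\ \Xi_{(C\cap C')\setminus D}\otimes\xi_{C\triangle C'}\big\rangle,$$
where $T_D$ is the contraction of $u$ and $w$ over $D$. If $D\ne C$, then $|T_D|\le\eta$, and Lemma 5.1(ii) applies. The term $D=C$ occurs exactly when $C\subseteq C'$, and it is the term subtracted in (5.4). ∎

For $|C|=j$, let $\mathcal D_C$ consist of $\mathcal E_C$, the features on $C$, and their negatives. Call a unit tensor $u\in H_C$ *removable* if $\langle u,z\rangle\le\eta_j^2$ for all $z\in\mathcal D_C$.

Each eigenspace or singular subspace retained on $C$ in Step 3 has dimension $\lesssim\eta_j^{-2}$. The projection of a removable $u$ onto it therefore has norm $\lesssim\eta_j$. It follows that $|\widehat M_Cu|\lesssim\eta_j$, and that $|v\cdot u|\lesssim\eta_j$ for each feature $v$ on a block strictly containing $C$. By (5.1) and Lemma 5.3,
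$$\|\Gamma_uf\|+\|\Gamma_uU-1\|+\|\Gamma_uV\|+\|\Gamma_uW\|\lesssim\eta_j^{1/2}. \tag{5.5}$$
Here $V$ is any feature on a block of size greater than $j$. The atom $W$ is either on a block $C'\ne C$ of size at most $j$, or on $C$ and orthogonal to $u$.

We now smooth the loss by convolving $L$ with $N(0,q^{-2}I)$. The result $\tilde L$ takes values in $[0,1]$, is $K$-Lipschitz, and has second partial derivatives bounded by $Kq$. It differs from $L$ by at most $K\sqrt{K+1}/q$. Put
$$J(P)=\int\tilde L(f,P).$$

We say that $P:[0,1]^d\to\mathbb R^K$ is *at level $j$* if $P=Q(V,W)$ with the following properties:

- $V$ and $W$ are lists of atoms, with at most $B_j$ entries in all.
- The entries of $V$ are features on blocks of size greater than $j$.
- For $j\ge1$, the entries of $W$ are on blocks of size at most $j$. For $j=0$, they have the form $e_\nu(x_i)$.
- $Q$ is a polynomial map whose monomials are admissible products and whose coefficients have absolute sum at most $B_j$.

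For such a representation, let $\Phi(y,v,w)=\tilde L(y,Q(v,w))$. Its first and second partial derivatives are bounded by $B_j^c(1+|v|+|w|)^{2r}$. We will repeatedly use the following consequence.

> **(D)** At a random argument whose $v$ and $w$ entries have $L_{4r}$ norms $\lesssim1$, these derivatives have $L_2$ norms at most $B_j^c$.

By Lemma 5.1(i), (D) applies at every argument used below.

**Lemma 5.4.** *If $P$ is at level $j\ge1$, there is $P'$ at level $j-1$ with $J(P')\le J(P)+3/q$.*

*Proof.* Write $B=B_j$ and $\eta=\eta_j$. Let $\theta\in(0,1)$ be chosen later. Expectations in this proof are over a uniform $x$ and independent Gaussian variables.

*Removing one tensor.* Suppose that $u$ is removable on a block $C$ of size $j$, and that $|\langle u,w_m\rangle|\ge\theta$ for some entry $w_m$ of $W$ on $C$. Define a vector $\beta$, indexed like $(f,V,W)$, by $\beta_m=\langle u,w_m\rangle$ for all entries of $W$ on $C$, and by zero elsewhere. Put
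$$T=(f,V,W)-\beta U.$$
The entries of $T$ on $C$ are atoms orthogonal to $u$. Thus (5.5) applies to every entry of $T$.

Let $G$ be standard normal, and set $U_t=U\cos t+G\sin t$. By (5.2), the chain rule and Gaussian integration by parts,
$$\begin{aligned}
\frac d{dt}\mathbb E\Phi(T+\beta U_t)&=\mathbb E\{(G\cos t-U\sin t)\,\partial_\beta\Phi\}\\
&=-\sin t\;\mathbb E\big\{\langle\nabla\partial_\beta\Phi,\Gamma_uT\rangle+\cos t\,(\Gamma_uU-1)\,\partial_\beta^2\Phi\big\},
\end{aligned}$$
where the derivatives of $\Phi$ are evaluated at $T+\beta U_t$. Integrating over $[0,\pi/2]$ and using (5.5) and (D), we obtain
$$|\mathbb E\Phi(T+\beta U)-\mathbb E\Phi(T+\beta G)|\le B^c\eta^{1/2}. \tag{5.6}$$
So we may replace each $w_m$ on $C$ by $w_m-\beta_mu$, provided that we add $\beta_mG$ to the corresponding argument of $\Phi$.

*Iteration.* Repeat this operation on blocks of size $j$ for as long as possible, with a new Gaussian variable each time. The choices depend only on the current tensors. Each operation lowers $\sum_m|w_m|^2$ by at least $\theta^2$, so there are at most $B/\theta^2$ of them.

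The accumulated shift $S_m$ of an entry is centered Gaussian and independent of $x$. Its variance is the total decrease in $|w_m|^2$, and hence is at most one. Thus (D) and (5.6) remain valid with the earlier shifts included. The total change in the expected loss is at most $B^c\eta^{1/2}/\theta^2$.

*Approximating what remains.* Let $w$ be a final entry on a block $C$ of size $j$, and put $\rho=1/(\eta^2\theta)$. Write $w=w^\sharp+w^\flat$, where $w^\sharp$ is the Euclidean projection of $w$ onto $\rho\operatorname{conv}\mathcal D_C$. The projection inequality gives
$$0\le\rho\sup_{z\in\mathcal D_C}\langle w^\flat,z\rangle\le\langle w^\flat,w^\sharp\rangle\le|w|^2\le1.$$
In particular, $\langle w^\flat,w\rangle\ge|w^\flat|^2$. If $|w^\flat|\ge\theta$, then $u=w^\flat/|w^\flat|$ would be removable and satisfy $\langle u,w\rangle\ge\theta$. Since the iteration has stopped, $|w^\flat|<\theta$.

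Next we use Maurey's sampling argument. An average of $\lceil\rho^2/\theta^2\rceil$ independent elements of $\rho\mathcal D_C$ with mean $w^\sharp$ has mean squared error at most $\theta^2$. Some such average $\tilde w$ therefore satisfies $|\tilde w-w|\le2\theta$. By (D), replacing every such $w$ by $\tilde w$ changes the expected loss by at most $B^c\theta$.

*Fixing the noise.* By Chebyshev's inequality, $\max_m|S_m|\le B$ with probability at least $1-1/B$. Since $0\le\tilde L\le1$, some value of the shifts in this event has loss at most the expected loss plus $1/B$. Fix that value, and call the resulting function $P'$.

Choose $\theta=B^{-c-1}$, and then take $a$ large enough that $B^c\eta^{1/2}/\theta^2\le1/B$. This gives $J(P')\le J(P)+3/B$.

Each atom of size $j$ has been replaced by a constant plus a combination of features and elements of $\mathcal E_C$. After expansion, the monomials remain admissible. Their coefficients have absolute sum at most $B(B+\rho)^r$, and they involve at most $B+2B\lceil\rho^2/\theta^2\rceil$ atoms. Both numbers are at most $B^{a^2}$ for large $a$. Hence $P'$ is at level $j-1$. ∎

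**Lemma 5.5.** *If $P$ is at level $0$, there is a matrix $A$ with entries bounded by $2^rB_0$ such that $J(A\phi)\le J(P)+1/q$.*

*Proof.* Let $x^{(i)}$ be $x$ with coordinate $i$ resampled. A point $t$ lies between two independent uniform variables with probability $2t(1-t)$, and $t(1-t)\le2|s_1(t)|$. By the Cauchy–Schwarz inequality,
$$\mathbb E\{f(x)-f(x^{(i)})\}^2\le2\int x_i(1-x_i)(\partial_if)^2\le4\|s_1(x_i)\partial_if\|.$$
If $i$ is inactive, (5.1) shows that the right side is $\lesssim\eta_0^{1/2}$. In that case every feature $V$ also satisfies $\mathbb E\{V(x)-V(x^{(i)})\}^2\le2\eta_0^2$.

At most $B_0$ inactive coordinates occur in the list $W$. Let $x'$ be $x$ with all of them resampled. By the triangle inequality and (D),
$$\big|J(P)-\mathbb E\Phi(f(x'),V(x'),W(x))\big|\le B_0^c\eta_0^{1/4}\le1/q$$
for large $a$. The entries of $W(x)$ at active coordinates agree with those of $W(x')$. The other entries are independent of $x'$ and bounded by $\sqrt2$. Fix them at values for which the conditional loss is at most its mean. What remains is a combination of the products in Step 4, with the stated bound on its coefficients. ∎

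*Proof of Theorem 2.1.* Expand each $h_k$ in the tensor cosine basis. Its coefficients vanish at multi-indices $\boldsymbol\nu$ with more than $r$ nonzero entries, and
$$\pi^2\sum_{\boldsymbol\nu}|\boldsymbol\nu|^2\,\widehat h_k(\boldsymbol\nu)^2=\|\nabla h_k\|^2\le1.$$
Deleting the terms with some $\nu_i>q$ therefore changes $h_k$ by at most $1/q$ in norm.

Next delete the terms that contain two coordinates of the same color. Each term is deleted with probability at most $r^2/q$. By Markov's inequality, with probability at least $1-\varepsilon/2$ the total squared norm deleted from $h_1,\dots,h_K$ is at most $2Kr^2/(\varepsilon q)$.

Each component of the resulting function $P$ is a sum of at most $q^r$ atoms, so $P$ is at level $r$. Apply Lemma 5.4 $r$ times, and then Lemma 5.5. This gives
$$\int L(f,A\phi)-\int L(f,h)\le\frac{2K\sqrt{K+1}+K^{3/2}+3r+1}{q}+Kr\sqrt{\frac{2K}{\varepsilon q}}.$$
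The right side is at most $\varepsilon$ for large $a$. The coloring event and (5.1) hold together with probability at least $1-\varepsilon$, and neither depends on $L$. ∎

## 6. Discussion

First derivatives at random points are enough to reduce the search for ANOVA features to a space whose dimension does not depend on $d$. The reduction takes polynomial time and needs no knowledge of the link.

Our results are sharp in their dependence on $d$, but not in their dependence on $\varepsilon$. The constant $C_r$ given by the proof grows quickly with $r$, and we do not claim that the thresholds of Section 2 are practical or that the exponent in Theorem 3.2 is optimal. We have also used full gradients at common design points, a known error covariance, and a design comparable to a product measure. Whether the reduction is possible under general log-concave designs, or with only some partial derivatives observed, is not settled here.

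## Appendix A: Proofs of technical results

### A.1. Proof of Lemma 5.2

Condition on the coloring. Before truncation, $\mathbb E(yy^\top-y'y'^\top\mid X)=\psi\psi^\top$. Expanding each $\Xi=\xi\xi^\top-I$ writes $\widehat M_C$ as a signed sum of at most $2^r$ sample second moment matrices, tensored with identities. The underlying vectors are the truncated versions of $y\otimes\xi_D$ and $y'\otimes\xi_D$, for $D\subseteq C\setminus\ell$.

For a unit tensor $u$, we have $\langle y\otimes\xi_D,u\rangle=\langle y,u[X]\rangle$. Hölder's inequality and Lemma 5.1(i) give
$$\|\langle\psi,u[x]\rangle\|_3\le\|\psi\|_4\,\|u[x]\|_{12}\lesssim1.$$
The noise terms are controlled in the same way by (1.3). Hence all unit linear forms in these vectors have $L_3$ norm under $\mathbb P$ at most some $b$ with $1\le b\lesssim1$.

By Markov's inequality, truncation occurs with probability $\lesssim\eta_0^6$. By Hölder's inequality, the resulting bias is $\lesssim\eta_0^2$ in operator norm. The total bias is therefore at most $\eta_0/4$ for large $a$.

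It remains to estimate $\mathbb Evv^\top$, for each truncated vector $v$, with error $\tau=2^{-r-2}\eta_0$ and failure probability $\delta=\varepsilon/(2^{r+1}q^r)$. Note that
$$|v|^2\le R:=\eta_0^{-6}(1+\sigma^2d)(2qd)^{r-1}.$$
The matrix Bernstein inequality [22] bounds the failure probability by $2(qd)^r\exp\{-cn\tau^2/(Rb^2)\}$. So $n\ge\Lambda d^{r-1}(1+\sigma^2d)\log(2d)$ suffices.

To show that $n\ge\Lambda d^r$ also suffices, we use the following case of Tikhomirov's theorem [21, Theorem 1]. Let $z\in\mathbb R^m$ be centered and isotropic, with $\mathbb E|\langle z,u\rangle|^3\le27$ for all unit $u$. For $n\ge2m$ independent copies, with probability at least $1-1/m$,
$$\Big\|\frac1n\sum_iz_iz_i^\top-I\Big\|_{\rm op}\le c\Big\{\frac{\max_i|z_i|^2}{n}+\Big(\frac mn\Big)^{1/3}\log^4\frac{en}m\Big\}.$$

Pad $v$ with zeros to dimension $m=\lceil10(qd)^r/\delta\rceil$, and multiply it by an independent random sign. Let $\omega\sim N(0,b^2I-\mathbb Evv^\top)$ be independent of $v$. Both vectors $(v\pm\omega)/b$ satisfy the hypotheses, and
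$$vv^\top=\tfrac12(v+\omega)(v+\omega)^\top+\tfrac12(v-\omega)(v-\omega)^\top-\omega\omega^\top.$$
Standard Gaussian bounds give $\mathbb E\max_i|\omega_i|^2\le cb^2(m+\log n)$. They also bound the expected operator norm error of the sample covariance of $\omega$ by $cb^2\sqrt{m/n}$. Both $R$ and $m$ are at most $d^r$ times a polynomial in $K/\varepsilon$. Markov's inequality now completes the proof. ∎

### A.2. Proof of the minimax lower bound: Theorem 3.1

Let $m=\binom dr$ and $f_\theta=\sum_{|S|=r}\theta_S\prod_{i\in S}e_1(x_i)$. Bonami's inequality gives $\|P\|_4\le3^{r/2}\|P\|$ for multilinear polynomials $P$ of degree at most $r$ in the variables $e_1(x_i)$. Apply it to $f_\theta$ and to the coefficient of each $e_1(x_i)$ in $f_\theta$. Together with Minkowski's inequality, this shows that $f_\theta\in\mathcal F(r,K)$ whenever $|\theta|\le c_r'$, for some $c_r'>0$.

Give $\theta$ the prior $N(0,\rho^2I/m)$, where $\rho\le c_r'/10$. Then $|\theta|>c_r'$ has probability at most $0.01$. Given the design, the experiment is a Gaussian linear model. Its information matrix $\mathcal I$ has rank at most $n(d+1)$ and expected trace $nm(1+\pi^2r)/\sigma^2$.

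Suppose that either
$$\rho^2\le\frac{\sigma^2m}{200(1+\pi^2r)n}\qquad\text{or}\qquad n(d+1)\le\frac m2.$$
Then, with probability at least $0.99$, at most $m/2$ eigenvalues of $\mathcal I$ exceed $m/\rho^2$. On this event, the posterior covariance has at least $m/2$ eigenvalues that are at least $\rho^2/(2m)$. In the second case the same conclusion holds for $\sigma=0$, because the prior is unchanged on the kernel of the design matrix.

By Anderson's inequality and $\mathbb P(\chi_k^2\ge k/2)\ge1/12$, any estimator then has squared error at least $\rho^2/8$ with posterior probability at least $1/12$. The supremum in the theorem is therefore at least $0.99/12-0.01>1/20$. Take the largest permitted $\rho$ and use $m\ge(d/r)^r$. ∎

### A.3. Proof of the minimax upper bound: Theorem 3.2

Let $\delta=\varepsilon/(10K)$, and let $[y]$ denote $y$ clipped to $[-1/\delta,1/\delta]$. By (1.2), $\|f_0-[f_0]\|\le\delta$. Let $\Delta$ be the infimum in the theorem, and choose $g(h)\in\mathcal G(r,K)$ with $\|g(h)-f_0\|\le\Delta+\delta$.

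Apply Theorem 2.1 with accuracy $\delta^4/4$ to the loss
$$L(y,z)=\tfrac14\delta^2\big([y]-[g(z)]\big)^2,$$
and write $\Lambda_1$ for the corresponding bound. With probability at least $1-\varepsilon/2$, there is a matrix $A$ with entries bounded by $\Lambda_1$ such that $\|[g(A\phi)]-f_0\|\le\Delta+3\delta$.

We discretize this function in three steps.

1. Round the entries of $A$ toward zero on a grid of mesh $\delta/(K^2N)$. This costs at most $\delta$.
2. Project $A\phi$ onto the cube of radius $2KN\Lambda_1/\delta^2$. By Chebyshev's inequality, this costs at most $\delta$.
3. On that cube, replace $[g]$ by a function that is constant on cells of side $\delta/K^2$ and takes values in $\delta\mathbb Z\cap[-1/\delta,1/\delta]$. This costs at most $2\delta$.

Let $\mathcal C$ be the class obtained from all such grid matrices and all such piecewise constant functions. It depends only on $\phi$, and $\log|\mathcal C|\le(K/\varepsilon)^{cK}$ for a constant $c$ depending only on $r$. Some member is within $\Delta+7\delta$ of $f_0$.

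Let $\bar Y$ be $Y$ clipped at level $16K/\delta^3$. Since $\mathbb EY^2\le2K$, we have $\mathbb E|Y-\bar Y|\le\delta^3/8$. Using fresh observations, let $\widehat f$ minimize the sample mean of $F(X)^2-2\bar YF(X)$ over $F\in\mathcal C$. The expectation of this criterion differs from $\int(F-f_0)^2p-\int f_0^2p$ by at most $\delta^2/4$.

By Hoeffding's inequality, $(K/\varepsilon)^{c'K}$ observations make all the sampling errors at most $\delta^2/4$, with probability at least $1-\varepsilon/2$. On this event,
$$\int(\widehat f-f_0)^2p\le(\sup p)(\Delta+7\delta)^2+\delta^2.$$
Hence $\|\widehat f-f_0\|\le\kappa\Delta+8K\delta\le\kappa\Delta+\varepsilon$. Enumerating $\mathcal C$ gives the stated cost after enlarging $C_r$. ∎

### A.4. Proofs for Section 4: computational limits

*Proof of Theorem 4.1.* For $|S|=t$, put
$$\vartheta_S=\sum_{i\in S}x_i\bmod1,\qquad f_S=\frac{\cos(2\pi\vartheta_S)}{2\pi\sqrt t}.$$
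The function $f_S$ is a $1$-Lipschitz function of $t^{-1/2}\sum_{i\in S}(x_i-1/2)$, so it belongs to $\mathcal F(1,K)$. The $\vartheta_S$ are uniform and pairwise independent. Hence the $f_S$ are orthogonal, with $\|f_S\|^2=1/(8\pi^2t)$. In particular, no function is within $\varepsilon$ of two of them.

(a) Let $P_S$ be the law of $(X,Y)$ under $f_S$. Let $P_0$ be the product of its marginals, which does not depend on $S$. The function $dP_S/dP_0-1$ depends only on $(\vartheta_S,y)$ and is centered given $y$. These functions are therefore orthogonal in $L_2(P_0)$. By convexity of the chi-square divergence, their squared norms are at most $e^{1/\pi^2}-1<1$.

By Bessel's inequality, the expectation of a query under $P_S$ differs from that under $P_0$ by more than $\tau$ for at most $\tau^{-2}$ sets $S$. Let the oracle return the expectation under $P_0$ whenever this is allowed. The success probability, averaged over $S$, is then at most $(Q/\tau^2+1)/\binom dt$.

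(b) Given the design, the estimator lies in a space of dimension at most $n(d+1)$. The average squared distance of the $f_S$ from this space is at least $\{1-n(d+1)/\binom dt\}/(8\pi^2t)$. ∎

*Proof of Theorem 4.2.* Let $w=1/(8d)$ and $\beta(t)=\min\{1,(2-|t-1/2|/w)_+\}$. Let $\lambda(t)$ equal $0$ below $1/2-w$, equal $1$ above $1/2+w$, and be linear in between. With $\mu=d^{-3}/27$, define
$$G(x)=\Big(1-\sum_i\beta(x_i)\Big)_+,\qquad f_s(x)=\mu\,G(x)\cos\Big(\pi\sum_is_i\lambda(x_i)\Big).$$
Both sums have gradient norm at most $8d^{3/2}$. Centering them and dividing by this number shows that $f_s\in\mathcal F(1,2)$.

Put $b_i=\mathbf 1\{x_i>1/2\}$ and $\chi=(-1)^{\langle s,b\rangle}$. Wherever $G>0$, each $\lambda(x_i)$ is locally constant and equals $b_i$. Thus, almost everywhere,
$$(f_s,\nabla f_s)=\chi\,v(x),\qquad v=\mu(G,\nabla G),\qquad |v|\le1/d.$$
The vector $v$ does not depend on $s$.

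We convert LPN labels to Gaussian responses, using a device similar to that of [13]. Given an LPN pair, draw $x$ uniformly from the cell with bits $b$. The component of the response orthogonal to $v$ is pure noise. If $v\ne0$, its component along $v$ should be $N(\chi|v|,1)$. The absolute value $R$ of this variable has a law free of $\chi$, and given $R$ its sign has mean $\chi\tanh(|v|R)$.

The LPN label has mean $\chi/2$. Draw $R$, and obtain the sign by multiplying the label by an independent sign with mean $\min\{1,2\tanh(|v|R)\}$. This is exact unless $|v|R>1/2$, which has probability $e^{-\Omega(d^2)}$. So $2^{d^\gamma}$ observations from (1.1) can be simulated with total variation error $o(1)$.

Run the proposed estimator with $\varepsilon=\mu/10$. It takes time $\exp\{O(d^{3\gamma/4})\}$. The set on which all $|x_i-1/2|>2w$ has measure at least $1/2$, meets all cells equally, and has $f_s=\mu\chi$ on it. When the estimator succeeds, its sign on this set predicts $\chi$ with error probability at most $1/50$.

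Comparing the predictions at a random $b$ and at $b$ with bit $i$ flipped gives $s_i$ with probability at least $24/25$. Majority votes then recover $s$. This solves LPN with probability $1/2-o(1)$, contrary to the assumption. ∎
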